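\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\textbf{Nonexistence of efficient positivity tests for Pfaffians}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The positivity of all minors of an $n\times n$ matrix follows from the positivity of $n^2$ of them. Speyer asked for Pfaffian analogues of the classical results on totally nonnegative matrices. We show that this positivity test has no analogue. None of the inequalities saying that the principal Pfaffians of a skew-symmetric matrix are positive follows from the others, and any equivalent system of polynomial inequalities has total degree at least $n2^{n-3}$. Deciding whether all principal Pfaffians are positive, or nonnegative, is coNP-complete, even for Toeplitz matrices with polynomially bounded integer entries. It is also coNP-complete to decide whether the Pfaffian rule for spin correlations, applied to given two-point correlations, defines a probability measure.
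\end{abstract}

\section{Introduction}

Positivity tests are as old as the theory of total positivity. A real matrix is \emph{totally positive} (resp., \emph{totally nonnegative}) if all its minors are positive (resp., nonnegative). This definition involves exponentially many minors, but Fekete \cite{Fekete} found in 1912 that those with consecutive rows and consecutive columns suffice for total positivity. Such a minor is called \emph{initial} if it meets the first row or the first column. Gasca and Pe\~na sharpened Fekete's test as follows.

\begin{thm}[Gasca and Pe\~na \cite{GP}]\label{GPthm}
An $r\times s$ real matrix is totally positive if and only if its $rs$ initial minors are positive.
\end{thm}

Many tests of this kind are now known (see \cite{FZ}). For example, Kenyon and Wilson \cite{KW} gave a test with $\binom n2$ minors for the response matrices of well-connected circular planar electrical networks.

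This paper concerns the same problem for Pfaffians. Let $A=(a_{ij})$ be a real skew-symmetric $n\times n$ matrix. We always specify such a matrix by its entries above the diagonal. A set $S$ of indices is \emph{even} if $|S|$ is even. In this case $\Pf_S(A)$ denotes the Pfaffian of the principal submatrix on $S$, with the indices in increasing order, and $\Pf_\emptyset(A):=1$. We call $A$ \emph{Pfaffian positive} (resp., \emph{Pfaffian nonnegative}) if $\Pf_S(A)>0$ (resp., $\Pf_S(A)\ge0$) for every even set $S$.

Pfaffian nonnegative matrices arise from nonintersecting paths with free endpoints \cite{Stembridge}, from boundary correlations of planar Ising ferromagnets \cite{GBK}, and from matchings of planar graphs that need not be bipartite \cite{Speyer}. In the last setting, Speyer \cite[remark on Theorem 6]{Speyer} proposed to develop Pfaffian analogues of the classical results on totally nonnegative matrices. His proposal is a program rather than a single conjecture. We formulate its first case as follows.

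\begin{quest}\label{mainq}
Is there an analogue of Theorem \ref{GPthm} for Pfaffians? More generally, can Pfaffian positivity be tested by polynomially many inequalities of polynomial degree, or in polynomial time?
\end{quest}

Recent work has given partial answers. Boretsky, Calvo Cortes and El Maazouz \cite{BCE} found a test by minors for the skew-symmetric matrices that are totally positive in the sense of Lusztig, and showed that the Pfaffians of these matrices have fixed signs. Their test concerns Lusztig's notion of positivity, not the signs of the Pfaffians alone. Ferrario \cite{Ferrario} and Johnson \cite{Johnson} obtained sufficient conditions for the positivity of Pfaffians, the latter for matrices coming from convex kernels. Ding and Kim \cite[Proposition 5.6]{DK} proved that Pfaffian positivity is equivalent to the positivity of certain almost-principal minors of odd size. This criterion is exact, but it has exponentially many conditions. To our knowledge, no hardness result was known.

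We answer Question \ref{mainq} in the negative. The answer is unconditional for systems of inequalities, and it holds for algorithms unless $\mathrm P=\mathrm{NP}$. The closest earlier results are the coNP-completeness of testing the positivity of all principal minors, due to Coxson \cite{Coxson}, and of all specified minors of a partial matrix, due to Carter and Johnson \cite{CJ}. As in Coxson's theorem, we hide a hard optimization problem in the choice of the index set. However, his theorem does not transfer directly. The usual way of writing determinants as Pfaffians produces \emph{all} minors of a matrix, and these are easy to test. Our main tool is a family of matrices whose principal Pfaffians are affine functions of the parameters. We evaluate them by condensation, that is, by checking that a proposed formula satisfies the same bilinear recurrence as the Pfaffians, a method familiar from the enumeration of tilings \cite{Kuo}.

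Section 2 states our results. Section 3 collects the Pfaffian identities that we need, and Section 4 contains the proofs. Some cases that remain open are listed in Section 5.

\section{The main results}

We begin with the unconditional part of the answer.

\begin{thm}\label{allthm}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] For every nonempty even set $S$, there is an $n\times n$ skew-symmetric matrix $A$ with $\Pf_S(A)<0$ and $\Pf_T(A)>0$ for all even $T\ne S$.
\item[(b)] Assume that the Pfaffian positive $n\times n$ matrices, or the Pfaffian nonnegative ones, are described by a Boolean combination of sign conditions on nonzero real polynomials $p_1,\dots,p_N$ in the entries. Then every $\Pf_S$ divides $p_1\cdots p_N$, and
\[
\deg p_1+\dots+\deg p_N\ \ge\ n2^{n-3}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
The bound in (b) is attained by the Pfaffians themselves. Part (b) also covers tests by rational functions, on taking their numerators and denominators. In particular, a test by irreducible polynomials must contain all $2^{n-1}-1$ nonconstant principal Pfaffians, up to scalars.
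\end{rmk}

Theorem \ref{allthm} does not exclude an algorithm that branches on its input. Such algorithms are the subject of the next three theorems. All inputs are rational.

\begin{thm}\label{hardthm}
\leavevmode
\begin{enumerate}
\item[(a)] Deciding Pfaffian positivity and deciding Pfaffian nonnegativity are both \textup{coNP}-complete. Hardness holds for $n\times n$ integer matrices whose entries are bounded by a fixed polynomial in $n$, and which are promised either to be Pfaffian positive or to have a negative principal Pfaffian.
\item[(b)] Under the Exponential Time Hypothesis, neither problem can be solved on these matrices in time $2^{o(n)}$.
\end{enumerate}
\end{thm}

A skew-symmetric matrix is \emph{Toeplitz} if $a_{ij}=t_{j-i}$ for $i<j$. Infinite totally nonnegative triangular Toeplitz matrices have a rigid analytic description \cite{AESW}. The Pfaffian situation is quite different.

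\begin{thm}\label{toepthm}
Theorem \ref{hardthm}(a) remains true for Toeplitz matrices. It is also \textup{coNP}-complete to decide whether given integers $t_1,\dots,t_L$ are the first terms of an infinite sequence whose Toeplitz matrix is Pfaffian positive.
\end{thm}

Next, we locate the point at which the classical theory stops. Consider a block matrix
\begin{equation}\label{block}
A=\begin{pmatrix}0&B\\-B^{T}&C\end{pmatrix},
\end{equation}
where $C$ is skew-symmetric, and denote by $B^{\mathrm{rev}}$ the matrix $B$ with its rows in reverse order. If $C=0$, then $A$ is Pfaffian nonnegative exactly when $B^{\mathrm{rev}}$ is totally nonnegative (see Lemma \ref{blocklem}).

\begin{thm}\label{rankthm}
Pfaffian nonnegativity of the matrix \eqref{block} can be decided in polynomial time if $C$ has rank at most $2$. It is \textup{coNP}-complete if $C$ has rank $4$, even when $B^{\mathrm{rev}}$ is totally positive.
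\end{thm}

Our last result is the probabilistic counterpart of Theorem \ref{hardthm}. Say that a probability measure on the vectors $\sigma\in\{\pm1\}^n$ \emph{obeys the Pfaffian rule with matrix $A$} if the expectation of $\sigma_S:=\prod_{i\in S}\sigma_i$ is $\Pf_S(A)$ for even $S$, and $0$ for odd $S$. The boundary spins of a planar Ising model without external field have this property \cite{GBK}. The same rule underlies the Pfaffian point processes of annihilating particle systems \cite{TZ}. For planar ferromagnets, Galashin and Pylyavskyy \cite{GalP} described the closure of the set of possible matrices by total nonnegativity. The matrices allowed by the rule alone are much harder to recognize.

\begin{thm}\label{spinthm}
Given a skew-symmetric matrix $A$, it is \textup{coNP}-complete to decide whether some probability measure obeys the Pfaffian rule with matrix $A$.
\end{thm}

\section{Pfaffian condensation and expansions}

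We use two classical identities. The first is Tanner's Pfaffian form of Dodgson condensation (see \cite{Knuth}). We write $Rab$ for $R\cup\{a,b\}$, and similarly for four indices.

\begin{lem}[Pfaffian condensation]\label{cond}
Let $R$ be an even set, and let $a<b<c<d$ be smaller than all elements of $R$. For any skew-symmetric matrix,
\[
\Pf_R\Pf_{Rabcd}=\Pf_{Rab}\Pf_{Rcd}-\Pf_{Rac}\Pf_{Rbd}+\Pf_{Rad}\Pf_{Rbc}.
\]
\end{lem}

\begin{lem}[Lemma 4.2 in \cite{Stembridge}]\label{sum}
Let $S=\{s_1<\dots<s_{2r}\}$. For skew-symmetric matrices $A$ and $E$,
\[
\Pf_S(A+E)=\sum_{T\subseteq S,\ T\textup{ even}}(-1)^{\rho(T)}\Pf_T(E)\Pf_{S\setminus T}(A),
\qquad \rho(T):=\sum_{p:\,s_p\in T}p-\frac{|T|}2 .
\]
\end{lem}

For $E=(e_{ij})$, put $\|E\|:=\sum_{i<j}|e_{ij}|$. The terms with $|T|=2$ in Lemma \ref{sum} add up to
\begin{equation}\label{deriv}
D_S(A;E):=\sum_{p<q}(-1)^{p+q-1}e_{s_ps_q}\Pf_{S\setminus\{s_p,s_q\}}(A).
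\end{equation}

\begin{lem}\label{est}
If $\|E\|\le1$, then
\begin{equation}\label{tail}
\sum_{|T|\ge4}|\Pf_T(E)|\le\|E\|^2 .
\end{equation}
If in addition all principal Pfaffians of $A$ lie in $[-1,1]$, then for every even $S$,
\[
|D_S(A;E)|\le\|E\|\quad\text{and}\quad \bigl|\Pf_S(A+E)-\Pf_S(A)-D_S(A;E)\bigr|\le\|E\|^2 .
\]
\end{lem}

\begin{proof}
Each set of $j$ disjoint pairs of indices appears $j!$ times in the expansion of $\|E\|^j$. Hence $\sum_{|T|=2j}|\Pf_T(E)|\le\|E\|^j/j!$, and summing over $j\ge2$ gives \eqref{tail}. The other claims follow from \eqref{deriv} and Lemma \ref{sum}.
\end{proof}

Except in connection with \eqref{block}, we now index $n\times n$ matrices by $0,1,\dots,L$, where $L=n-1$. For $1\le g\le L$, the \emph{gap} $g$ is the space between the indices $g-1$ and $g$. An even set $S$ \emph{covers} the gaps in
\[
U(S):=\{g:\ \text{$S$ has an odd number of elements smaller than $g$}\}.
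\]
The map $U$ is a bijection from the even sets to the subsets of $\{1,\dots,L\}$. It satisfies $U(S\sd T)=U(S)\sd U(T)$, and $U(\{i,j\})=\{i+1,\dots,j\}$ for $i<j$.

Given real numbers $d_1,\dots,d_L$, let $A(d)$ be the skew-symmetric matrix with entries
\[
a_{ij}=1+d_{i+1}+\dots+d_j\qquad(i<j).
\]

\begin{lem}\label{key}
For every even set $S$, we have $\displaystyle \Pf_S(A(d))=1+\sum_{g\in U(S)}d_g$.
\end{lem}

\begin{proof}
Regard the $d_g$ as indeterminates, denote the right-hand side by $F(S)$, and put $y_i:=d_1+\dots+d_i$. We use induction on $|S|$. The cases $|S|=0,2$ hold by definition.

Otherwise, let $a<b<c<d$ be the four smallest elements of $S$, let $R$ consist of the others, and put $z:=F(R)$. Then $F(Rij)=z+y_j-y_i$ for $i<j$ in $\{a,b,c,d\}$, and $F(S)=z+y_b-y_a+y_d-y_c$. Expanding, we get
\begin{align*}
z(z+y_b-y_a+y_d-y_c)={}&(z+y_b-y_a)(z+y_d-y_c)\\
&-(z+y_c-y_a)(z+y_d-y_b)\\
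&+(z+y_d-y_a)(z+y_c-y_b).
\end{align*}
Thus $F$ satisfies the recurrence of Lemma \ref{cond}. By the induction hypothesis, $z\Pf_S=zF(S)$. Since $z$ is a nonzero polynomial, we can cancel it.
\end{proof}

Finally, consider the matrix \eqref{block}. Index it by $1,\dots,n$, let $B$ have $\ell$ rows, and put $[\ell]:=\{1,\dots,\ell\}$. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\mathbb R^n$, and let $\mathbf e_R$ be the wedge product of the $\mathbf e_i$, $i\in R$, in increasing order. Define
\[
\mathbf b_i:=\sum_{j>\ell}a_{ij}\mathbf e_j,\qquad
\mathbf v_i:=\mathbf e_i+(-1)^{\ell-i}\mathbf b_i\quad(i\le\ell),\qquad
\mathbf c:=\sum_{\ell<i<j}a_{ij}\,\mathbf e_i\wedge\mathbf e_j .
\]

\begin{lem}\label{blocklem}
For even $S$, the Pfaffian $\Pf_S(A)$ is the coefficient of $\mathbf e_{S\sd[\ell]}$ in
\[
\mathbf v_1\wedge\dots\wedge\mathbf v_\ell\wedge\exp(\mathbf c).
\]
If $S$ has equally many elements inside and outside $[\ell]$, then $\Pf_S(A)$ is the corresponding minor of $B^{\mathrm{rev}}$.
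\end{lem}

\begin{proof}
Write $S=I\cup J$ with $I=S\cap[\ell]=\{i_1<\dots<i_r\}$ and $J=S\setminus I$. We have
\[
\sum_S\Pf_S(A)\,\mathbf e_S=\exp\Bigl(\sum_i\mathbf e_i\wedge\mathbf b_i+\mathbf c\Bigr).
\]
Moreover,
$\mathbf e_{i_1}\wedge\mathbf b_{i_1}\wedge\dots\wedge\mathbf e_{i_r}\wedge\mathbf b_{i_r}=\mathbf e_I\wedge\mathbf b_{i_r}\wedge\dots\wedge\mathbf b_{i_1}$.
So $\Pf_S(A)$ is the coefficient of $\mathbf e_J$ in $\mathbf b_{i_r}\wedge\dots\wedge\mathbf b_{i_1}\wedge\exp(\mathbf c)$. This proves the second claim.

Now take the term of $\mathbf v_1\wedge\dots\wedge\mathbf v_\ell$ that uses $\mathbf b_i$ exactly for $i\in I$. Move $\mathbf b_{i_r},\dots,\mathbf b_{i_1}$ to the right end, in this order. The factor $\mathbf b_i$ passes $\ell-i$ factors, which cancels its sign. The term is therefore $\mathbf e_{[\ell]\setminus I}\wedge\mathbf b_{i_r}\wedge\dots\wedge\mathbf b_{i_1}$, and the first claim follows.
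\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{allthm}]
Fix a nonempty even set $S$, and put $u:=|U(S)|\ge1$. Let $A_\lambda:=A(d)$, where $d_g=-\lambda$ for $g\in U(S)$ and $d_g=\lambda$ otherwise. By Lemma \ref{key},
\begin{equation}\label{onezero}
\Pf_T(A_\lambda)=1+\lambda\bigl(|U(S\sd T)|-u\bigr).
\end{equation}
The set $U(S\sd T)$ is empty only for $T=S$. Taking $\lambda=1/(u-\frac12)$ proves (a).

For (b), take $A^*:=A_{1/u}$. By \eqref{onezero}, $\Pf_S$ vanishes at $A^*$ and has nonzero gradient there, while all other principal Pfaffians are positive. So near $A^*$, every zero of $\Pf_S$ is a boundary point of the set being described. The signs of the $p_i$ cannot all be locally constant at such a point, so $p:=p_1\cdots p_N$ vanishes there.

Choose an entry $x$ such that $\Pf_S=\alpha x+\beta$, where $\alpha,\beta$ do not involve $x$ and $\alpha(A^*)\ne0$. Polynomial division gives $\alpha^hp=Q\Pf_S+r$, where $h\ge0$ and $r$ does not involve $x$. Near $A^*$, the zero set of $\Pf_S$ is the graph $x=-\beta/\alpha$. Hence $r$ vanishes on an open set, and $r=0$.

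The polynomial $\Pf_S$ is irreducible. Indeed, it is linear and homogeneous in the variables of each row, so in a factorization these variables all belong to one factor, and any two rows share a variable. As $\Pf_S$ does not divide $\alpha$, it divides $p$. Distinct sets $S$ give non-proportional polynomials, so their product divides $p$. Its degree is $\sum_{S\text{ even}}|S|/2=n2^{n-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardthm}]
A Pfaffian can be computed in polynomial time by elimination. A violated inequality is therefore a certificate, and both problems lie in coNP.

We reduce from \textsc{Independent Set} \cite{GJ}. Let $\Gamma$ be a graph on the vertices $1,\dots,m$, and let $1\le k\le m$. For $x\in\{0,1\}^m$, put
\begin{equation}\label{qdef}
q(x):=2k-1-2\sum_u x_u+2\sum_{\{u,v\}\in\Gamma}x_ux_v ,
\end{equation}
where the last sum runs over the edges. All values of $q$ are odd. Removing one end of each edge inside the support of $x$ shows that the minimum of $q$ is $2k-1$ minus twice the independence number. Thus $q$ takes a negative value if and only if $\Gamma$ has an independent set of size $k$.

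Set $x_0=x_{m+1}=1$, and write $q=\sum_{0\le u<v\le m+1}q_{uv}x_ux_v$. Here $q_{0,m+1}=2k-1$, $q_{0v}=-2$ for $1\le v\le m$, $q_{uv}=2$ for edges, and the other coefficients are zero.

\medskip
\textit{Step 1. A matrix with $2^m$ vanishing Pfaffians.}
Take $L=2m+1$, and let $A_0:=A(d)$ with $d_g=-1/(m+1)$ for odd $g$ and $d_g=0$ for even $g$. By Lemma \ref{key},
\begin{equation}\label{base}
\Pf_S(A_0)=\frac{\#\{\text{odd gaps not covered by }S\}}{m+1}\in[0,1].
\end{equation}
This vanishes exactly for the sets
\[
S_x:=\{0,2m+1\}\cup\bigcup_{1\le u\le m,\ x_u=1}\{2u-1,2u\},\qquad x\in\{0,1\}^m .
\]
In $S_x$, the even indices occupy the odd positions and the odd indices occupy the even positions. Assume that $0\le u<v\le m+1$ and $x_u=x_v=1$. Deleting $2u$ and $2v-1$ from $S_x$ uncovers exactly $v-u$ odd gaps. Hence, for any matrix $E$ supported on the pairs $(2u,2v-1)$ with $u<v$,
\begin{equation}\label{quad}
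D_{S_x}(A_0;E)=\frac1{m+1}\sum_{u<v}(v-u)\,e_{2u,2v-1}\,x_ux_v .
\end{equation}

\textit{Step 2. The perturbation.}
Put $N:=(m+2)^3$, and let $w_{uv}$ be an integer nearest to $Nq_{uv}/(v-u)$. For all $x$,
\begin{equation}\label{round}
\Bigl|\sum_{u<v}(v-u)w_{uv}x_ux_v-Nq(x)\Bigr|\le\binom{m+2}2\frac{m+1}2\le\frac N4 .
\end{equation}
Let $W$ have the entry $w_{uv}$ in position $(2u,2v-1)$, and zeros elsewhere above the diagonal. Put
\[
\omega:=\|W\|\ge1,\qquad M:=4(m+1)\omega^2,\qquad E:=W/M,\qquad A:=A_0+E .
\]
Note that $\|E\|\le1/(4(m+1))$. If $S$ is not one of the sets $S_x$, then \eqref{base} and Lemma \ref{est} give
\[
\Pf_S(A)\ge\frac1{m+1}-2\|E\|>0 .
\]
For $S=S_x$, the same lemma, together with \eqref{quad} and \eqref{round}, gives
\[
\bigl|M(m+1)\Pf_{S_x}(A)-Nq(x)\bigr|\le\frac N4+\frac{(m+1)\omega^2}{M}=\frac{N+1}4<N .
\]
So $\Pf_{S_x}(A)$ has the sign of $q(x)$.

It follows that $A$ has a negative principal Pfaffian if $\Gamma$ has an independent set of size $k$, and is Pfaffian positive otherwise. The same holds for $MA$, whose entries are integers bounded by a polynomial in $m$. This proves (a). The matrix has size $n=2m+2$, and under the Exponential Time Hypothesis \textsc{Independent Set} has no algorithm of running time $2^{o(m)}$ \cite{IPZ}. This proves (b).
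\end{proof}

\begin{proof}[Proof of Theorem \ref{toepthm}]
We keep $\Gamma$, $m$, $k$ and $q$ from the previous proof. This time we perturb a Toeplitz matrix near its upper right corner.

\medskip
\textit{Step 1. Reduction to a Hankel form.}
Let $G$ be a function on the positive integers with support in $\{1,\dots,K\}$. Put $e(c):=-\sum_{c'>c}G(c')$ for $c\ge0$, so that $e(c)-e(c-1)=G(c)$ and $e(c)=0$ for $c\ge K$. Let $\nu$ be an integer with
\[
\nu\ge m\quad\text{and}\quad\nu\ge\sum_c(c+1)|e(c)| .
\]
For $L\ge\max(2K+2,\nu)$, consider the Toeplitz matrix $A$ on $0,\dots,L$ given by
\begin{equation}\label{toep}
t_r:=1-\frac rL+\frac{e(L-r)}L\qquad(1\le r\le L).
\end{equation}
Then $A=A_0+E$, where $A_0=A(d)$ with all $d_g=-1/L$, and $\|E\|\le\nu/L\le1$.

Fix an even set $S$, and let $X$ be the set of gaps not covered by $S$. Lemma \ref{key} gives $\Pf_S(A_0)=|X|/L$. By Lemma \ref{est},
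\begin{equation}\label{largeX}
\Pf_S(A)>0\quad\text{whenever }|X|>2\nu .
\end{equation}

Assume that $|X|\le2\nu$. Put $\xi_0=\eta_0=1$. For $1\le a\le L$, let $\xi_a$ and $\eta_a$ be the indicators of $a\in X$ and of $L+1-a\in X$, respectively. If $a$ is the $p$-th element of $S$, then $\xi_a-\xi_{a+1}=(-1)^{p-1}$. If $L-b$ is the $p'$-th element of $S$, then $\eta_b-\eta_{b+1}=(-1)^{p'}$. For indices outside $S$ these differences vanish.

The entry of $E$ in position $(a,L-b)$ is $e(a+b)/L$, and it can be nonzero only for $a+b<K$. If such indices $a$ and $L-b$ are deleted from $S$, then at least $L-K-|X|$ gaps are uncovered. The corresponding Pfaffian of $A_0$ is therefore within $(K+2\nu)/L$ of $1$. Now \eqref{deriv} and Lemma \ref{est} yield
\begin{equation}\label{approx}
\bigl|L\Pf_S(A)-\Phi(X)\bigr|\le\frac{\nu(K+3\nu)}L,
\end{equation}
where
\[
\Phi(X):=|X|+\sum_{a+b<K}(\xi_a-\xi_{a+1})(\eta_b-\eta_{b+1})\,e(a+b).
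\]

Let $P:=\{1\le a\le K:\xi_a=1\}$ and $Q:=\{1\le b\le K:\eta_b=1\}$. These two sets record disjoint groups of gaps. Summing by parts in $a$ and in $b$, we obtain
\begin{equation}\label{Phi}
\Phi(X)=|X|+e(0)+\sum_{a\in P}G(a)+\sum_{b\in Q}G(b)+\sum_{(a,b)\in P\times Q}\bigl(G(a+b)-G(a+b-1)\bigr).
\end{equation}
We denote the total of the last three sums by $\langle G\rangle$. Note that $|X|\ge|P|+|Q|$, and that every pair $(P,Q)$ of subsets of $\{1,\dots,K\}$ comes from a set $X$ with $|X|=|P|+|Q|$.

\medskip
\textit{Step 2. The choice of $G$.}
Put $w_{uu}:=-4m$. For $u\ne v$, put $w_{uv}:=1$ if $\{u,v\}$ is an edge, and $w_{uv}:=0$ otherwise. For $x,y\in\{0,1\}^m$, define
\[
\tilde q(x,y):=2k-1+(2m-1)\sum_u(x_u+y_u)+\sum_{u,v}w_{uv}x_uy_v .
\]
Then $\tilde q(x,x)=q(x)$. If $x\ne y$, then
\[
\tilde q(x,y)\ge1-\sum_u(x_u+y_u)+2m\sum_u(x_u-y_u)^2\ge1 .
\]

Let $R:=12m^3$ and $\pi_u:=R+2(u+2mu^2)$ for $1\le u\le m$. We call these $m$ numbers \emph{marked}. They are even and lie in $(R,3R/2]$. They form a Sidon set: the sum $\pi_u+\pi_v$ determines $u+v$ and $u^2+v^2$, and hence $\{u,v\}$.

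Put $\delta:=1/(30m^2)$, $H:=40mR$ and $K:=3R+H$. We take $G:=G_1+G_2+G_3+G_4$, where
\begin{align*}
G_1(\pi_u)&:=-1+\delta(2m-1), & G_2(\pi_u+\pi_v)&:=\delta w_{uv},\\
G_3(c)&:=8m(R-c)/R\quad(1\le c\le R), & G_4(c)&:=\gamma\quad(3R<c\le K),
\end{align*}
and all other values are zero. The constant $\gamma$ is determined by the condition
\[
e(0)=-\sum_cG(c)=\delta(2k-1).
\]
We have $\sum|G_1|\le m$, $\sum|G_2|\le5m^2\delta=1/6$ and $\sum G_3=4m(R-1)$. Hence $|\gamma|H\le4mR$, that is, $|\gamma|\le1/10$.

Let $x_u$ and $y_u$ be the indicators of $\pi_u\in P$ and of $\pi_u\in Q$. We claim that
\begin{equation}\label{claim}
\Phi(X)\ge\delta\,\tilde q(x,y),
\end{equation}
with equality if $|X|=|P|+|Q|$ and all elements of $P$ and $Q$ are marked.

Consider first the terms of \eqref{Phi} that involve only marked elements, counting each such element once in $|X|$ and including $e(0)$. A marked element contributes $1+G_1(\pi_u)=\delta(2m-1)$. The sum of two marked elements is an even number in $(2R,3R]$, so the pair $(\pi_u,\pi_v)$ contributes $\delta w_{uv}$. These terms add up to $\delta\tilde q(x,y)$, which proves the case of equality. It remains to show that the other terms have a nonnegative sum. We split them into two groups.

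\emph{The terms from $G_1$ and $G_3$.} Put $\lambda_P:=\sum_{a\in P}G_3(a)$, and define $\lambda_Q$ similarly. The double sum in $\langle G_3\rangle$ equals $-8m/R$ times the number of pairs in $P\times Q$ with $a+b\le R$. Each $a\le R$ lies in at most $R-a$ such pairs, and likewise for $b$. The double sum is therefore at least $-\min(\lambda_P,\lambda_Q)$. Let $s$ be the number of elements of $P$ that are at most $3R/4$, plus the same number for $Q$. As $G_3\ge2m$ on these elements,
\[
\langle G_3\rangle\ge\tfrac12(\lambda_P+\lambda_Q)\ge ms .
\]
On the other hand, $G_1(a+b)-G_1(a+b-1)$ is at least $-1$, and it is negative only when $a+b$ is marked. In that case $\min(a,b)\le3R/4$, so there are at most $ms$ such pairs. Thus the first group has a nonnegative sum.

\emph{The remaining terms.} Charge each pair that has an unmarked member to one such member. An unmarked element contributes $1$ to $|X|$. Its own value of $G_2+G_4$ is at least $-(\frac16+\frac1{10})$. The pairs charged to it contribute at least $-2(\frac16+\frac1{10})$, since $2(\frac16+\frac1{10})$ bounds the total variation of $G_2+G_4$. The total is at least $1/5$. Gaps of $X$ recorded by neither $P$ nor $Q$ only increase $|X|$. This proves \eqref{claim}.

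\medskip
\textit{Step 3. Conclusion.}
Take the least admissible $\nu$, and $L:=2\nu(K+3\nu)/\delta$. Then $L\ge\max(2K+2,\nu)$, and the error in \eqref{approx} is at most $\delta/2$.

If $\Gamma$ has no independent set of size $k$, then $\tilde q\ge1$ everywhere. By \eqref{largeX}, \eqref{approx} and \eqref{claim}, $A$ is Pfaffian positive. Otherwise, choose $x$ with $q(x)\le-1$, and take $X$ with $P=Q=\{\pi_u:x_u=1\}$ and $|X|=|P|+|Q|\le2\nu$. Then $\Phi(X)\le-\delta$, and the corresponding Pfaffian is negative. The number $L$ is polynomial in $m$, and multiplication by $30m^2HL$ turns \eqref{toep} into integers of polynomial size. This proves the first statement.

For the second, assume that the Toeplitz matrix of $t_1,\dots,t_L$ is Pfaffian positive, and append a term $t_{L+1}$. An even subset of $\{0,\dots,L+1\}$ that misses $0$ or $L+1$ gives a Pfaffian that has already occurred. If $S$ contains both, then $\Pf_S$ is an affine function of $t_{L+1}$ with slope $\Pf_{S\setminus\{0,L+1\}}>0$. So every large enough $t_{L+1}$ preserves Pfaffian positivity. By induction, a finite sequence extends as required if and only if its own Toeplitz matrix is Pfaffian positive.
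\end{proof}

\begin{proof}[Proof of Theorem \ref{rankthm}]
There are two cases.

\medskip
\textit{Case 1. $C$ has rank at most $2$.}
Write $\mathbf c=\mathbf p\wedge\mathbf q$. By Lemma \ref{blocklem}, $A$ is Pfaffian nonnegative if and only if two matrices have nonnegative maximal minors: the one with rows $\mathbf v_1,\dots,\mathbf v_\ell$, and the one with the additional rows $\mathbf p,\mathbf q$. We recall why this can be checked in polynomial time.

Let $Y$ be an $r\times n$ matrix. If its rank is less than $r$, there is nothing to check. Otherwise, consider $Y_\varepsilon:=Y\cdot(\varepsilon^{(i-j)^2})_{i,j}$. The second factor is totally positive for $0<\varepsilon<1$, and it tends to the identity as $\varepsilon\to0$. By the Cauchy--Binet formula and continuity, the maximal minors of $Y$ are nonnegative if and only if those of $Y_\varepsilon$ are positive for all small $\varepsilon>0$. By row reduction, Lemma \ref{blocklem} with $C=0$, and Theorem \ref{GPthm}, it suffices to check $r(n-r)+1$ specified maximal minors of $Y_\varepsilon$. Each is a polynomial in $\varepsilon$ that can be computed in polynomial time, and we inspect its lowest nonzero coefficient.

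\medskip
\textit{Case 2. $C$ has rank $4$.}
We reduce from \textsc{Subset Sum} \cite{GJ}, with positive integers $\alpha_1,\dots,\alpha_N$, $N\ge3$, and a positive target $\beta$. Put $D:=1+\beta+\sum\alpha_i$. Let $z_1<\dots<z_n$ be the $n=2N$ numbers $3^iD$ and $3^iD+\alpha_i$, and put $K:=\beta+D\sum_{i=1}^N3^i$. By uniqueness of ternary expansions, the instance is solvable if and only if $N$ of the numbers $z_j$ add up to $K$.

Put $\ell:=N-2$ and $\mathbf u_s:=(z_1^s,\dots,z_n^s)$. Let $\mathbf v_1,\dots,\mathbf v_\ell$ be the basis of the span of $\mathbf u_0,\dots,\mathbf u_{\ell-1}$ whose first $\ell$ coordinates form the identity matrix. This defines $B$. For $0\le s\le3$, let $\mathbf w_s$ be obtained from $\mathbf u_{\ell+s}$ by subtracting the combination of the $\mathbf v_i$ that clears its first $\ell$ coordinates. Define $C$ by
\[
\mathbf c:=(K^2-\tfrac12)\,\mathbf w_0\wedge\mathbf w_1-2K\,\mathbf w_0\wedge\mathbf w_2+\mathbf w_0\wedge\mathbf w_3+\mathbf w_1\wedge\mathbf w_2 .
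\]
Then $\frac12\mathbf c\wedge\mathbf c=\mathbf w_0\wedge\mathbf w_1\wedge\mathbf w_2\wedge\mathbf w_3\ne0$, so $C$ has rank $4$. All entries can be computed in polynomial time.

For $R\subseteq\{1,\dots,n\}$, let $\Delta(R)>0$ be the Vandermonde product of the $z_j$ with $j\in R$. If $|R|=\ell+2$ and $s<s'$, the coefficient of $\mathbf e_R$ in
\[
\mathbf u_0\wedge\dots\wedge\mathbf u_{\ell-1}\wedge\mathbf u_{\ell+s}\wedge\mathbf u_{\ell+s'}
\]
is $\Delta(R)$ times the Schur polynomial of shape $(s'-1,s)$ in these $z_j$. The four terms of $\mathbf c$ give the shapes $\emptyset$, $(1)$, $(2)$ and $(1,1)$. The Schur polynomials of the last two shapes add up to $(\sum_{j\in R}z_j)^2$. Hence Lemma \ref{blocklem} gives, with $R=S\sd[\ell]$,
\[
\Pf_S(A)=\frac{\Delta(R)}{\Delta([\ell])}\times
\begin{cases}
1&\text{if }|R|=\ell\text{ or }|R|=\ell+4,\\
\bigl(\sum_{j\in R}z_j-K\bigr)^2-\frac12&\text{if }|R|=\ell+2=N,\\
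0&\text{otherwise.}
\end{cases}
\]
The first line shows that $B^{\mathrm{rev}}$ is totally positive. The second shows that $A$ has a negative principal Pfaffian exactly when the instance is solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spinthm}]
By Fourier inversion, the only signed measure with the prescribed moments is $2^{-n}Z_A(\sigma)$, where
\[
Z_A(\sigma):=\sum_{S\text{ even}}\Pf_S(A)\,\sigma_S .
\]
We must decide whether $Z_A\ge0$.

Adding a zero row and column if necessary, assume that $n$ is even. Let $J$ have the entries $(-1)^{i+j-1}$ for $i<j$. The matrix with all entries $1$ above the diagonal has all principal Pfaffians equal to $1$, by Lemma \ref{key}. So $\Pf_T(J)$ equals the sign $(-1)^{\rho(T)}$ in Lemma \ref{sum} for the full index set. It follows that $Z_A(\sigma)$ is the Pfaffian of $(\sigma_i\sigma_ja_{ij})+J$ (this summation formula is due to Stembridge \cite{Stembridge}). Thus the problem lies in coNP.

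For hardness we use \textsc{Max Cut} \cite{GJ}. Let $\Gamma$ be a graph on $1,\dots,m$ with $f$ edges, and let $k\ge1$. Use the indices $0,\dots,2m+1$, and put
\[
q(\sigma):=2k-1-f+\sum_{\{u,v\}\in\Gamma}\sigma_{2u}\sigma_{2v}.
\]
This is $2k-1$ minus twice the size of the cut defined by $\sigma_2,\sigma_4,\dots,\sigma_{2m}$. Its values are odd, and one of them is negative if and only if $\Gamma$ has a cut of size at least $k$.

Let $A_0$ have the entries $a_{0g}=1/(m+1)$ for odd $g$, and zeros elsewhere above the diagonal. Then
\[
\sum_S|\Pf_S(A_0)|=2,\qquad Z_{A_0}(\sigma)=1+\frac1{m+1}\sum_{g\text{ odd}}\sigma_0\sigma_g .
\]
Call $\sigma$ \emph{critical} if $\sigma_0\sigma_g=-1$ for all odd $g$. The function $Z_{A_0}$ vanishes at critical vectors, and is at least $2/(m+1)$ at all others.

Let $W$ have the entry $-(2k-1-f)$ in position $(0,1)$, the entry $(m+1)/(2(v-u))$ in position $(2u,2v)$ for each edge $u<v$, and zeros elsewhere above the diagonal. Put
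\[
\omega:=1+\|W\|,\qquad\varepsilon:=\frac1{4(m+1)\omega^2},\qquad A:=A_0+\varepsilon W .
\]
By Lemma \ref{sum} and \eqref{tail}, the terms of $Z_A(\sigma)$ of degree one in $\varepsilon$ have total absolute value at most $2\varepsilon\omega$. Those of higher degree have total absolute value at most $2\varepsilon^2\omega^2$. In particular, $Z_A(\sigma)>0$ unless $\sigma$ is critical.

Let $\sigma$ be critical. We compute the coefficient of $\varepsilon$ in $Z_A(\sigma)$. The entry in position $(0,1)$ contributes $2k-1-f$. The entry in position $(2u,2v)$ occurs alone, or together with one entry $a_{0g}$. In the latter case its Pfaffian sign is $-1$ exactly when $2u<g<2v$, which happens for $v-u$ odd values of $g$. So it contributes
\[
\frac{m+1}{2(v-u)}\,\sigma_{2u}\sigma_{2v}\Bigl(1-\frac{m+1-2(v-u)}{m+1}\Bigr)=\sigma_{2u}\sigma_{2v}.
\]
Therefore $|Z_A(\sigma)-\varepsilon q(\sigma)|\le2\varepsilon^2\omega^2<\varepsilon$, and $Z_A(\sigma)$ has the sign of $q(\sigma)$. Every cut is defined by some critical vector. Hence the required probability measure exists if and only if $\Gamma$ has no cut of size at least $k$.
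\end{proof}

\section{Open questions for planar graphs and banded matrices}

Our results concern the full class of Pfaffian nonnegative matrices. They do not determine the complexity of recognizing those that come from planar graphs with positive edge weights, as in \cite{Speyer}. Our hard instances also have nonzero entries far from the diagonal. We do not know whether Pfaffian nonnegativity can be tested in polynomial time for each fixed bandwidth, or whether it is decidable for an infinite Toeplitz matrix with finitely many nonzero diagonals.

\end{document}
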